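# Pancharatnam phase and the resolution limit of weak measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how sharply post-selection can localize a probe outside the eigenvalue range of the measured observable. The observable has $n$ distinct eigenvalues. The coupling strength, the selected states and the shape of the probe are arbitrary, except that the probe carries no initial chirp. We show that the anomalous displacement never exceeds $\sqrt{n^2-1}$ times the final probe width, and that the optimal ratio is $n-\Theta(\ln^2n)$. In the weak-measurement regime the optimum is $n-\frac{3}{4\pi^2}\ln^2n+O(\ln n\ln\ln n)$, and we construct probes and selections that attain it. The leading term comes from the limited jump of the Pancharatnam phase. The correction comes from phase that is necessarily lost outside the momentum range of the probe.

## 1. Introduction

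Interference can move a measuring probe to a position that no eigenvalue of the measured observable accounts for. In the weak measurement of Aharonov, Albert and Vaidman [1], a system prepared in $|\psi_{\rm i}\rangle$ interacts with a probe through $e^{-iG\hat A\otimes\hat p}$, where $G>0$ and $\hbar=1$. It is then post-selected in $|\psi_{\rm f}\rangle$. To first order in $G$, the probe is displaced by

$$\Delta x=G\,{\rm Re}\frac{\langle\psi_{\rm f}|\hat A|\psi_{\rm i}\rangle}{\langle\psi_{\rm f}|\psi_{\rm i}\rangle}.\tag{1}$$

Tamate *et al.* [2] regarded this process as a many-path quantum eraser and traced the anomalous displacement to the gradient of a Pancharatnam phase. In a two-level example they found that the phase jump is limited to $\pi$, and deduced an order-of-magnitude weakness condition. The geometric picture has since been tested in erasers [3] and extended to many levels [4].

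The limits of the displacement have been studied separately. Non-perturbative formulae are available [5, 6]. For a qubit and a Gaussian probe at weak coupling, the displacement is at most about $1.07$ times the final width [7]. For a fixed probe and coupling it is bounded [8], and Pang *et al.* [9] reduced its maximum to an eigenvalue problem that depends on the probe. A probe with a tailored momentum-dependent phase can have an unbounded displacement [10]. These results do not say how much can be gained by changing both the probe shape and the number of levels.

The purpose of this paper is to answer that question. Let $a_1<\dots<a_n$, $n\ge2$, be the distinct eigenvalues of $\hat A$, and let $\Delta x$ and $\sigma$ be the mean and standard deviation of the final probe position. We define the resolution and the gain by

$$R=\frac{\Delta x-Ga_n}{\sigma},\qquad \mathcal G=\frac{\Delta x-Ga_n}{G(a_n-a_1)} .$$

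Displacements below $Ga_1$ are treated by reflection. We allow mixed pre-selection, any effect operator as post-selection, and any probe that is unchirped in the sense of Sec. 2.1. We prove that, at every coupling,

$$\sigma\ge\Big(\sum_{j=1}^n\frac1{|\Delta x-Ga_j|}\Big)^{-1},\qquad R\le\sqrt{n^2-1}.\tag{2}$$

Write $\ell=\ln n$. For large $n$ we prove, with absolute implied constants,

$$R\ge n-\frac{3\ell^2}{4\pi^2}-O(\ell\ln\ell)\quad\text{is attainable for every }\hat A\text{ and all sufficiently small }G,\tag{3}$$

$$R\le n-\frac{3\ell^2}{4\pi^2}+O(\ell\ln\ell)\quad\text{whenever }\mathcal G\ge n^3,\tag{4}$$

$$R\le n-\frac{\ell^2}{16\pi^2}+O(\ell\ln\ell)\quad\text{always}.\tag{5}$$

In Sec. 2 we bound the phase that a multilevel eraser can produce. In Sec. 3 we derive Eqs. (2) and (3), and in Sec. 4 we derive Eqs. (4) and (5).

We borrow three tools: Voorhoeve's complex Rolle inequality [11], the shift-and-add argument of Kozma and Oravecz [12], and Newman's rational approximation [13]. Related leading-order laws are known for unitary rational approximation of the exponential [14] and for matrix-exponential distributions [15]. The logarithmic loss resembles that of time–frequency limiting [16], and the cosine envelope used below is familiar from phase estimation [17].

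## 2. Pancharatnam phase in multilevel quantum erasers

### 2.1. The displacement at arbitrary coupling

We consider a finite-dimensional internal system. The interaction labels the path $|p\rangle$ with $|\psi_{\rm m}(p)\rangle=e^{-iGp\hat A}|\psi_{\rm i}\rangle$. Post-selection then multiplies its amplitude by

$$F(p)=\langle\psi_{\rm f}|\psi_{\rm m}(p)\rangle=\sum_{j=1}^nc_je^{-iGa_jp}.\tag{6}$$

Every nonzero vector $(c_j)$ occurs up to a constant factor: take $|\psi_{\rm i}\rangle\propto\sum|a_j\rangle$ and $|\psi_{\rm f}\rangle\propto\sum c_j^*|a_j\rangle$.

When the overlaps do not vanish, $\arg F(p)-\arg F(0)$ is the sum of the labelling phase $\arg\langle\psi_{\rm i}|\psi_{\rm m}(p)\rangle$ and the Pancharatnam phase

$$\arg\langle\psi_{\rm i}|\psi_{\rm f}\rangle\langle\psi_{\rm f}|\psi_{\rm m}(p)\rangle\langle\psi_{\rm m}(p)|\psi_{\rm i}\rangle .$$

We denote minus the gradient of this sum by $u=-{\rm Im}(F'/F)$. The function $u$ extends analytically through real zeros of $F$, and $u(0)$ is the right-hand side of Eq. (1).

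Let the probe state be $\sum_k|\phi_k\rangle\langle\phi_k|$, with finite position variance. We call it *unchirped* if its mean position vanishes at each momentum:

$$\sum_k{\rm Im}\,\phi_k^*(p)\phi_k'(p)=0 .$$

This holds for every state whose Wigner function is even in $x$, including Gaussian, Hermite–Gaussian, thermal, and even or odd cat states. Some such condition is necessary, since the probe $\chi/F$ produces an arbitrary output $\chi$.

Put $\phi=(\sum_k|\phi_k|^2)^{1/2}$. Since $\hat x=i\partial_p$, we recover the exact average of Ref. [5],

$$\Delta x=\frac{\int u|F|^2\phi^2\,dp}{\int|F|^2\phi^2\,dp}.$$

We also have $\sum\phi_k^*\phi_k'=\phi\phi'$ and $\sum|\phi_k'|^2\ge\phi'^2$. Hence $\sum|(H\phi_k)'|^2\ge|(H\phi)'|^2$ for every smooth $H$. For any real $D$, the final probe therefore satisfies

$$\langle(\hat x-D)^2\rangle\ge\frac{\|\chi'\|^2}{\|\chi\|^2},\qquad\chi=H\phi,\quad H=e^{iDp}F.\tag{7}$$

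For a mixed pre-selection or a general effect operator, the left-hand side is a weighted mean over pure selections. Equation (7) then holds for at least one $F$ of the form (6), which is all that we need.

### 2.2. Limit on the phase jump

Let $\mathcal C$ be a segment or a circle in the complex plane, of length $|\mathcal C|$. Set $\tau=\pi$ for a segment and $\tau=2\pi$ for a circle, and define

$$V(f)=\int_{\mathcal C}|{\rm Im}(f'\,dz/f)|.$$

Voorhoeve's inequality [11] reads $V(f)\le V(f')+\tau$. We recall its proof, assuming first that $ff'\neq0$ on $\mathcal C$.

Parametrize $\mathcal C$ by $z(s)$ and put $\beta=\arg(\dot zf'/f)$. The derivative of $\arg f$ has the sign of $\sin\beta$, and

$$d\arg f=d\arg f'+d\arg\dot z-d\beta .$$

Multiply by this sign and integrate. The first term gives at most $V(f')$. The second gives $0$ on a segment and at most $2\pi$ on a circle. The third gives minus the increment of $\arccos(\cos\beta)$, which is at most $\pi$ on a segment and $0$ on a circle.

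Now let $F=\sum_{j=1}^mc_je^{i\nu_jz}\not\equiv0$, with real $\nu_j$ in monotonic order. Differentiating $e^{-i\nu_1z}F$ removes one term. Multiplying the result by $e^{-i(\nu_2-\nu_1)z}$ changes $V$ by at most $|\nu_2-\nu_1||\mathcal C|$. Induction gives

$$V(e^{-i\nu_1z}F)\le(m-1)\tau+|\nu_m-\nu_1||\mathcal C|.\tag{8}$$

Zeros on $\mathcal C$ are handled by translating $\mathcal C$ slightly and using Fatou's lemma.

For Eq. (6) and a real interval $J$, this says $\int_J|u-Ga_1|\,dp\le(n-1)\pi+G(a_n-a_1)|J|$. Therefore

$$\int_J(u-Ga_n)\,dp\le(n-1)\pi.\tag{9}$$

Thus the limit $\pi$ found in Ref. [2] becomes $(n-1)\pi$, on every interval and at every coupling.

Equation (8) also allows us to replace $F$ by a polynomial when its frequencies are small. Suppose that $0\le\nu_j\le\nu$. Then $V(F)\le(m-1)\tau+\nu|\mathcal C|$, so by the argument principle $F$ has at most $m$ zeros in $|z|<1/\nu$.

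Write $F=Qh$, where the polynomial $Q$ carries these zeros. On any segment in the disc, $V(h)\le V(F)+V(Q)\le2\pi m$. The harmonic function $\arg h-\arg h(0)$ is therefore bounded by $2\pi m$ in the disc. Interior estimates for its derivatives give

$$\deg Q\le m,\qquad(\arg h)'=O(m\nu),\qquad(\arg h)''=O(m\nu^2)\quad\text{for real }|p|\le\frac1{2\nu}.\tag{10}$$

## 3. Resolution of weak measurements

### 3.1. The weakness condition and the probe width

A displacement by $D$ without phase distortion requires the phase of

$$H=\sum_jc_je^{i\omega_jp},\qquad\omega_j=D-Ga_j,$$

to be constant over the wavepacket. Assume that no $\omega_j$ is zero. Following Ref. [12], we use the operation

$$(T_jH)(p)=H\Big(p-\frac\pi{2|\omega_j|}\Big)+H\Big(p+\frac\pi{2|\omega_j|}\Big),\tag{11}$$

which removes the frequency $\omega_j$. Then $T_1\cdots T_nH=0$. This is a vanishing sum of values of $H$, taken at points of an interval of length

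$$L=\pi\sum_{j=1}^n\frac1{|D-Ga_j|}.\tag{12}$$

Hence ${\rm Re}\,H$ and ${\rm Im}\,H$ each have a zero in every closed interval of length $L$. This is a general weakness condition: the phase error can stay below $\pi/2$ only over a momentum range shorter than $L$.

Since $\phi$ is real, the same statement about zeros holds for $\chi=H\phi$. Wirtinger's inequality states that $\int_Ig'^2\ge(\pi/|I|)^2\int_Ig^2$ if $g$ vanishes at both ends of $I$. Applying it on each nodal interval of ${\rm Re}\,\chi$ and ${\rm Im}\,\chi$, and using Eq. (7), we find

$$\sigma^2+(\Delta x-D)^2\ge(\pi/L)^2.$$

The choice $D=\Delta x$ gives the first inequality in Eq. (2), which is trivial if $\Delta x$ equals some $Ga_j$.

If $X=\Delta x-Ga_n>0$, choose instead $D=Ga_n+Xn^2/(n^2-1)$. Since $\pi/L\ge(D-Ga_n)/n$, we obtain $\sigma^2\ge X^2/(n^2-1)$. This is the second inequality.

### 3.2. A nearly optimal probe and selection

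We now construct a polynomial of degree at most $n-1$ whose phase is nearly $-p$ over a range close to $n\pi$. In this subsection $q=p/\pi$, and primes denote $d/dq$ unless stated otherwise. Set

$$M=\Big\lceil\frac3{\pi^2}\Big(\frac\ell2+3\ln\ell\Big)^2\Big\rceil,\qquad K=\Big\lfloor\frac{n-1-M}2\Big\rfloor,\qquad\kappa=K+\frac14 .$$

For $|q|\le\kappa-1$, let $t=\kappa-|q|$ and $\xi=\sqrt{(\kappa^2-q^2)/\kappa}$. Then $1\le t\le\xi^2\le n$.

The reflection formula for the gamma function gives

$$C=\prod_{k=1}^K\big[(k-\tfrac12)^2-q^2\big]=\Xi\cos\pi q,\qquad S=q\prod_{k=1}^K(k^2-q^2)=\Xi\sqrt\kappa\,\xi\eta\sin\pi q .$$

Here $\Xi=\Gamma(\kappa+q+\frac14)\Gamma(\kappa-q+\frac14)/\pi$, and $\eta$ is the product of the values of $\Gamma(s+\frac34)/[\sqrt s\,\Gamma(s+\frac14)]$ at $s=\kappa\pm q$. The $1/s$ term cancels in Stirling's series for this ratio, so

$$|\eta-1|+|\eta'|=O(t^{-2}).$$

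The remaining factor $\xi$ in $S$ is removed by a Newman product [13] with graded nodes:

$$\Pi(\xi)=\prod_{j=1}^M(\xi_j+\xi),\qquad\mathcal N=\frac{\Pi(-\xi)}{\Pi(\xi)},\qquad\xi_j=\ell^{-2}e^{s(j)},\qquad s(j)=\pi\sqrt{j/3}.$$

We claim that

$$|\mathcal N|+|\mathcal N'|=O(\xi^{-3}).\tag{13}$$

To prove this, put $s_0=\ln(\ell^2\xi)$ and $\lambda(s)=\ln\coth(|s|/2)$. The $j$th factor of $\mathcal N$ has modulus $e^{-\lambda(s(j)-s_0)}$. Since $\int_{\mathbb R}\lambda=\pi^2/2$, the truncation $\lambda_*=\min(\lambda,\ln\ell)$ has integral $\pi^2/2-O(1/\ell)$.

The function $j\mapsto\lambda_*(s(j)-s_0)$ is unimodal and bounded by $\ln\ell$. Replacing its sum by an integral loses at most $\ln\ell$, and omitting one term loses at most another $\ln\ell$. With at most one term omitted, the sum is therefore at least

$$\frac6{\pi^2}\int_0^{s(M)}\lambda_*(s-s_0)\,s\,ds-2\ln\ell\ \ge\ 3s_0-2\ln\ell-O(1).$$

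In the last step we extended the integral to $\mathbb R$. The part $s<0$ is negative, and the part $s>s(M)$ is $O(1)$ because $s(M)\ge s_0+\ln\ell$.

Thus $\mathcal N$, even with one factor omitted, is $O(\ell^{-4}\xi^{-3})$. Each of its $M=O(\ell^2)$ factors has a $\xi$-derivative of modulus at most $1/2$, and $|\xi'|\le1$. This proves Eq. (13).

Now define

$$f=C\,\frac{\Pi(\xi)+\Pi(-\xi)}2-\frac{iS}{\sqrt\kappa}\,\frac{\Pi(\xi)-\Pi(-\xi)}{2\xi}.$$

Both fractions containing $\Pi$ are polynomials in $\xi^2$. Hence $f$ is a polynomial in $p$ of degree at most $2K+M\le n-1$. Substitution gives $f=\frac12\Xi\,\Pi(\xi)e^{-ip}(1+\delta)$, where

$$\delta=\mathcal Ne^{2ip}-i(\eta-1)(1-\mathcal N)e^{ip}\sin p,\qquad|\delta|+|\delta'|=O(t^{-3/2}).\tag{14}$$

Let $k_0=\pi/[2(\kappa-1)]$ and $g=\cos k_0q$. We choose the real probe $\phi\propto g/[\Xi\,\Pi(\xi)]$ on $|q|\le\kappa-1$, and zero elsewhere. Its output is $e^{-ip}\chi$, with $\chi=g(1+\delta)$.

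From $g=O(t/\kappa)$ and Eq. (14),

$$\int g^2|\delta|\,dq=O(\kappa^{-1/2}),\qquad\int|(g\delta)'|^2dq=O(\kappa^{-2}\ln\kappa).$$

Integration by parts gives $\int g'(g\delta)'\,dq=k_0^2\int g^2\delta\,dq$. Since $\int g^2dq=\kappa-1$, it follows that $\|\chi'\|/\|\chi\|=k_0[1+O(\ell/n)]$. Returning to the variable $p$, we obtain

$$\langle(\hat x-1)^2\rangle^{-1/2}=2K+O(\ell).$$

Both $\sigma$ and $|\Delta x-1|$ are at most $\langle(\hat x-1)^2\rangle^{1/2}$. Hence $\Delta x/\sigma\ge2K-O(\ell)$.

Finally, we realize $f$ by post-selection, as in Ref. [9]. For $0\le k<n$, take the divided difference of $a\mapsto e^{-iap}$ at $Ga_1,\dots,Ga_{k+1}$. It has the form (6), and it tends to $(-ip)^k/k!$ as $G\to0$, uniformly with its derivative on compact sets. Suitable amplitudes $F$ therefore tend to $f$.

Because $\phi$ has compact support, $\Delta x$ and $\sigma$ converge, while $Ga_n\to0$ and $\mathcal G\to\infty$. Since $2K=n-3\ell^2/(4\pi^2)-O(\ell\ln\ell)$, we arrive at Eq. (3).

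The construction also shows that the weakness condition (12) is asymptotically sharp. The region $t\ge\ell$ has momentum width $n\pi-O(\ell^2)$, and the phase error there is $O(\ell^{-3/2})$.

## 4. Origin of the logarithmic correction

In this section we show that the loss of order $\ell^2$ cannot be avoided. We may assume that $n$ is large and $R\ge n-\ell^2$, since otherwise Eqs. (4) and (5) already hold.

Shift the spectrum and rescale $x$ so that $a_n=0$ and $\Delta x=1$. Put $1/\epsilon=R-1$, so that $n-\ell^2-1\le1/\epsilon\le n$. By Eq. (7), there is an amplitude

$$F=\sum_{j=1}^nc_je^{i\nu_jp},\qquad0\le\nu_j\le1/\mathcal G,$$

such that $H=e^{ip}F$ and $\chi=H\phi$ satisfy $\|\chi'\|<\epsilon\|\chi\|$.

### 4.1. The momentum window

We first find an interval on which the phase of $H$ is almost constant.

Since $\chi$ vanishes at the real zeros of $F$, the inequality $\|\chi'\|<\epsilon\|\chi\|$ also holds on some component of $\{F\ne0\}$. On that component write $\chi=|\chi|e^{i\vartheta}$, where $\vartheta=\arg H$ and $\vartheta'=1-u$. Then

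$$\int\big(|\chi|'^2+\vartheta'^2|\chi|^2\big)<\epsilon^2\int|\chi|^2 .$$

Approximating $|\chi|$ by compactly supported functions, we see that $-\partial_p^2+\vartheta'^2$ has a Dirichlet eigenvalue below $\epsilon^2$ on a compact subinterval. By Sturm's comparison theorem, a nonzero real solution of $Y''=(\vartheta'^2-\epsilon^2)Y$ has two zeros there.

Between consecutive zeros, $v=-Y'/Y$ runs from $-\infty$ to $\infty$. Choose an interval $J_0$ on which $v$ goes from $-1/2$ to $1/2$ with $|v|\le1/2$, and define

$$\rho=v^2+\epsilon^2\le\tfrac12,\qquad\alpha=\arctan(v/\epsilon),\qquad\Lambda=\int_{J_0}\frac{\vartheta'^2}{\rho}\,dp .$$

The equation for $Y$ gives

$$v'=\rho-\vartheta'^2,\qquad\alpha'=\epsilon\,(1-\vartheta'^2/\rho).\tag{15}$$

Integrating these relations yields

$$\int_{J_0}\rho\le1+\frac\Lambda2,\qquad\frac\pi\epsilon-4\le|J_0|-\Lambda\le\frac\pi\epsilon .$$

The inequality $2|\vartheta'|\le\vartheta'^2/\rho+\rho$ then gives $\int_{J_0}|\vartheta'|\le\frac34\Lambda+\frac12$. By Eq. (9),

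$$(n-1)\pi\ge\int_{J_0}u\,dp\ge\frac\pi\epsilon+\frac\Lambda4-\frac92 .$$

Therefore $\Lambda=O(\ell^2)$.

Let $t_0$ be the distance from $p$ to the nearer end of $J_0$. Integrating Eq. (15) from each end gives $\pi/2-|\alpha|\ge\epsilon(t_0-\Lambda)$. Hence

$$\rho^{-1/2}=\frac{\cos\alpha}\epsilon\ge\frac2\pi(t_0-\Lambda).$$

We use this bound for $t_0\ge2\Lambda$, and $\rho\le1/2$ for $t_0<2\Lambda$. The result is

$$\int_{J_0}t_0^2\vartheta'^2\,dp\le\pi^2(1+\Lambda)^3=O(\ell^6).\tag{16}$$

Next, multiply $F$ by a constant phase so that $\vartheta=0$ at the midpoint of $J_0$. Extend $Ye^{i\vartheta}$ linearly to zero over a length $2$ beyond each end of $J_0$, and call the result $\chi_0$.

The two extensions add to $\|\chi_0'\|^2$ exactly the boundary terms that are subtracted when $\int_{J_0}Y'^2$ is integrated by parts. Thus $\|\chi_0'\|^2=\epsilon^2\int_{J_0}Y^2<\epsilon^2\|\chi_0\|^2$.

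By Wirtinger's inequality, ${\rm Re}\,\chi_0$ or ${\rm Im}\,\chi_0$ has a nodal interval longer than $\pi/\epsilon$. Since $\pi/\epsilon>|J_0|/2+2$, this interval contains the midpoint. It therefore belongs to ${\rm Re}\,\chi_0$.

Its intersection with $J_0$ contains a closed interval $J$ of length $2b=\pi/\epsilon-4$. Translate $p$ so that $J=[-b,b]$, and put $t=b-|p|\le t_0$. On $J$ we have $H\ne0$ and

$$|\vartheta|<\frac\pi2,\qquad\int_Jt^2\vartheta'^2\,dp=O(\ell^6),\qquad|\vartheta|=O(\ell^3t^{-1/2}).\tag{17}$$

The last estimate follows from the second by the Cauchy–Schwarz inequality, because $\vartheta$ vanishes within $O(\ell^2)$ of the centre of $J$.

### 4.2. Phase lost outside the window

In this subsection $J=[-b,b]$ is any interval with $b\ge2$, and $Q$ is any polynomial of degree at most $m$.

Reflect the nonreal zeros of $Q$, where necessary, to points $z_k=x_k+iy_k$ with $y_k>0$. Let $B_+$ be the product of the factors $(z-z_k)/(z-z_k^*)$ over the zeros that were reflected. Let $B_-$ be the product over the others, and put $B=B_+B_-$.

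On the real axis, $Q^*/Q=e^{i\theta}B_+/B_-$ for a constant $\theta$, and

$$u_Q:=-{\rm Im}\frac{Q'}Q=\frac1{2i}\Big(\frac{B_+'}{B_+}-\frac{B_-'}{B_-}\Big),\qquad|u_Q|\le U:=\sum_k\frac{y_k}{(p-x_k)^2+y_k^2}.$$

Each term of $U$ has integral $\pi$. Hence the phase outside the window, $\Sigma=\int_{|p|>b}U\,dp$, satisfies

$$\int_Ju_Q\,dp+\Sigma\le m\pi.\tag{18}$$

We now bound $\Sigma$ from below. The map $w=\ln[(b+z)/(b-z)]$ sends the upper half-plane to the strip $0<{\rm Im}\,w<\pi$. Write $w(z_k)=s_k+i\beta_k$. The harmonic measure of $|p|>b$ at $z_k$ is $\beta_k/\pi$, so $\Sigma=\sum_k\beta_k$.

The upper semicircle $|z|=b$ corresponds to $w=s+i\pi/2$, and its height is $y=b/\cosh s\ge be^{-|s|}$. Along it,

$$-\int_{\mathbb R}\ln\Big|\frac{z-z_k}{z-z_k^*}\Big|\,ds=\frac12\int_{\mathbb R}\ln\frac{\cosh s+\sin\beta_k}{\cosh s-\sin\beta_k}\,ds=\pi\min(\beta_k,\pi-\beta_k).$$

The last equality follows by differentiating with respect to $\beta_k$. Thus $\pi\Sigma\ge-\int\ln|B|\,ds$.

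Suppose that $|B|\le\ell^{O(1)}y^{-\gamma}$ on the part $y\ge1$ of the semicircle. Since $|B|\le1$, we may keep only $|s|\le\ln b$ in the integral. This gives

$$\Sigma\ge\frac\gamma\pi\ln^2b-O(\ln b\,\ln\ell).\tag{19}$$

To estimate $B$, we use the inequality $\ln|\Phi(z)|\le\int P_z\ln|\Phi|\,dp$, valid for bounded analytic functions in the upper half-plane. Here $P_z$ is the Poisson kernel. For $z$ on the semicircle, $P_z\le1/(\pi y)$ and $\int_JP_z=1/2$. Hence, with $t=b-|p|$,

$$-\int_JP_z\ln t\,dp\le-\frac12\ln y+\frac2{\pi y}\int_0^y\ln\frac yt\,dt=-\frac12\ln y+\frac2\pi.\tag{20}$$

### 4.3. Large gain

Suppose that $\mathcal G\ge n^3$. Equation (10), with $m=n$ and $\nu=n^{-3}$, gives a polynomial $Q$ such that $u_Q-u=O(n^{-2})$ on $J$. By Eq. (17),

$$\int_Ju_Q\,dp\ge2b-O(1),\qquad\int_Jt^2(u_Q-1)^2\,dp=O(\ell^6).$$

In particular, Eq. (18) gives $\Sigma=O(\ell^2)$.

Continue $u_Q$ as a rational function and put $\Phi=B(u_Q-1)$. The zeros of $B$ cancel the poles of $u_Q$ in the upper half-plane, so $\Phi$ is bounded and analytic there. On the real axis $|\Phi|=|u_Q-1|$.

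Take $z$ on the semicircle with $y\ge\ell^2$. Outside $J$ we have $\ln|\Phi|\le U$, which contributes at most $\Sigma/(\pi y)=O(1)$ to the Poisson integral. Inside $J$, concavity of the logarithm and Eq. (20) give

$$\int_JP_z\ln|\Phi|\le\frac14\ln\Big(2\int_JP_z\,t^2(u_Q-1)^2\Big)-\int_JP_z\ln t\le-\frac34\ln y+O(\ln\ell).$$

Cauchy's estimate gives $|B_\pm'|\le1/y$, so

$$|Bu_Q|=\tfrac12|B_+'B_--B_+B_-'|\le1/y .$$

Consequently $|B|\le|\Phi|+1/y\le\ell^{O(1)}y^{-3/4}$. For $1\le y\le\ell^2$, the same bound follows from $|B|\le1$.

Equations (18) and (19), with $\gamma=3/4$ and $\ln b=\ell+O(1)$, now yield

$$n\pi\ge\frac\pi\epsilon+\frac{3\ell^2}{4\pi}-O(\ell\ln\ell).$$

This is Eq. (4).

### 4.4. Arbitrary coupling

At arbitrary gain, $F$ need not resemble a polynomial. We therefore remove most of its frequencies first.

By Eq. (17), ${\rm Re}\,H>0$ on $J$. Section 3.1 then gives $2b<\pi\sum_j(1+\nu_j)^{-1}$, that is,

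$$\sum_j\frac{\nu_j}{1+\nu_j}=O(\ell^2).$$

Let $m=\lfloor\sqrt n/\ell\rfloor$. The $m$ smallest $\nu_j$ are at most $\nu=C_0\ell^2/n$, for an absolute constant $C_0$. In particular $m^2\nu=O(1)$.

Apply the operations (11) that remove the other $n-m$ frequencies, and call the result $H_m$. Each value $H_m(p)$ is a sum of values of $H$ at points within $(n-m)\pi/2$ of $p$. Put

$$b_1=b-(n-m)\frac\pi2=\frac{\pi m}2+O(\ell^2),\qquad J_1=[-b_1,b_1],\qquad t_1=b_1-|p| .$$

For $p\in J_1$, all these points have $t\ge t_1$. A sector inside the right half-plane is closed under addition. Hence Eq. (17) implies that, on $J_1$, $H_m\ne0$ and

$$|\arg H_m|<\frac\pi2,\qquad|\arg H_m|=O(\ell^3t_1^{-1/2}).\tag{21}$$

Now apply Eq. (10) to $e^{-ip}H_m=Qh$, absorbing a constant phase into $Q$. On $J_1$ we have $\arg h=\nu_*p+O(1/m)$, with $\nu_*=O(1/m)$. Equation (21) gives

$$\int_{J_1}u_Q\,dp\ge2b_1-O(1),\qquad\big|Q^*/Q-e^{2i(1+\nu_*)p}\big|=O(\ell^3t_1^{-1/2}).$$

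This time we take

$$\Phi=e^{i\theta}B_+-B_-e^{2i(1+\nu_*)z}.$$

It is bounded by $2$ in the upper half-plane and is $O(\ell^3t_1^{-1/2})$ on $J_1$. The Poisson inequality and Eq. (20) give $|\Phi|\le\ell^{O(1)}y^{-1/4}$ on the semicircle over $J_1$. Therefore, for $y\ge1$,

$$|B|\le|B_+|\le|\Phi|+e^{-y}\le\ell^{O(1)}y^{-1/4}.$$

We apply Eqs. (18) and (19) to $J_1$, with $\gamma=1/4$ and $\ln b_1=\ell/2+O(\ln\ell)$. The result is

$$m\pi\ge\frac\pi\epsilon-(n-m)\pi+\frac{\ell^2}{16\pi}-O(\ell\ln\ell).$$

This is Eq. (5).

## 5. Summary

We have turned the limited jump of the Pancharatnam phase into a resolution limit that holds for all unchirped probes, all selections and all couplings. An observable with $n$ distinct eigenvalues supplies at most $(n-1)\pi$ of anomalous phase on any momentum interval. The anomalous displacement is at most $\sqrt{n^2-1}$ final widths.

Keeping the phase nearly linear across the probe forces an additional phase of order $\ln^2n$ to lie outside it. The best resolution over all couplings is therefore $n-\Theta(\ln^2n)$. For gain at least $n^3$, the coefficient of the correction is exactly $3/(4\pi^2)$. Without that restriction, we have shown only that it lies between $1/(16\pi^2)$ and $3/(4\pi^2)$.

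The resolution refers to one successful post-selection. The success probability of our construction vanishes as $G\to0$, so the result is consistent with the limits on post-selected metrology [18]. We hope that it will serve as a benchmark for the design of probes and multilevel selections.
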